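# Short proofs for the price of fairness of contiguous allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Li bounded the utilitarian and egalitarian prices of maximin share fairness (MMS) and proportionality up to one item (PROP1) for goods and chores on a line. We give a short, self-contained proof of all their bounds, with the same or better constants. For goods, one inequality gives both MMS upper bounds. For chores, one algorithm with two rules gives all four upper bounds. A separate final section shows that both utilitarian prices for goods are Θ(√n), closing the gap left in their 2022 paper.

## 1. Introduction

### The model

There are $n\ge2$ agents and a line of items $E=\{1,\dots,m\}$. An *allocation* partitions $E$ into $n$ possibly empty intervals, one per agent. Agent $i$ has a nonnegative additive value $v_i$ (for goods) or cost $c_i$ (for chores), with total 1 on $E$. Her *share* is

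$$\mu_i=\max_X\min_j v_i(X_j)\quad\text{for goods},\qquad \mu_i=\min_X\max_j c_i(X_j)\quad\text{for chores},$$

where $X$ ranges over partitions of $E$ into $n$ intervals. Shares are computable in polynomial time by dynamic programming over prefixes.

There are two notions of when an interval $S$ is *fair* for agent $i$.

- **MMS:** $v_i(S)\ge\mu_i$ for goods, and $c_i(S)\le\mu_i$ for chores.
- **PROP1:** for goods, adding at most one item to $S$ gives an interval of value at least $1/n$. For chores, removing at most one item gives an interval of cost at most $1/n$.

An allocation is fair if every bundle is fair for its owner. The *utilitarian* objective is the total value or total cost. The *egalitarian* objective is the minimum value or maximum cost. The *price of fairness* is the supremum, over instances, of the factor by which the best fair allocation is worse than the best allocation. We read $0/0$ as 1.

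### The theorem

**Theorem 1** (Sun and Li [1], with some constants improved). *For $n\ge3$, the prices of fairness are as follows.*

| | MMS | PROP1 |
|---|---|---|
| Goods, utilitarian | between $\lfloor\sqrt n\rfloor/2$ and $2n-1$ | between $\lfloor\sqrt n\rfloor/2$ and $2n$ |
| Goods, egalitarian | between $n/2$ and $2n-1$ | $\infty$ |
| Chores, utilitarian | between $n/2$ and $3n$ | between $n/2$ and $3n$ |
| Chores, egalitarian | $n/2$ | $2$ if $n=3$, and $n/2$ if $n\ge4$ |

*For $n=2$ and either notion, the egalitarian price is 1. The utilitarian price is $3/2$ for goods and $2$ for chores.*

All our constructions take polynomial time. As in [1], when the optimal cost of a chores instance is at most $1/n$, the bound is witnessed by the optimum itself, which is then fair.

### Previous work

Prices of exact fairness notions for connected bundles were studied by Aumann and Dombb [3] for cake, by Suksompong [4] for goods, and by Höhne and van Stee [5] for chores. Theorem 1 comprises the two tables of main results in [1], and I know of no simpler proof than the one given there. Sun and Li also have a later conference paper on this model [2]. I could not consult its full text, so all comparisons are with [1].

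### What is new

Each agent first cuts the line into blocks using only her own valuation. Showing that everyone can be served then amounts to counting blocks.

- **Chores.** This is the longest part of [1]. It uses two algorithms, each analysed by a parity argument over runs of bundles. Each egalitarian bound then needs a reallocation phase and a separate case analysis for $n=3$. We replace all of this by one algorithm and one invariant. The new ingredient is Rule 1 in Section 3.
- **Goods, MMS.** The proof in [1] uses two algorithms, a case split on the weight of a matching, Hall's theorem, and a search for the optimal value. We derive both upper bounds from inequality (1), which gives a stronger, agent-by-agent guarantee.
- **The remaining cases.** One observation handles two agents for both goods and chores. Five families of lower-bound instances replace thirteen.

Sections 2–5 prove Theorem 1. Section 6, which they do not use, proves the following.

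**Theorem 2.** *For goods, the utilitarian prices of MMS and of PROP1 are at most $26\lceil\sqrt n\rceil$. Hence both are $\Theta(\sqrt n)$.*

This answers the open question in [1]. I do not claim priority for it over [2].

### Borrowed ideas

Lemma 3 is the moving knife of Dubins and Spanier [6], used for MMS by Bouveret et al. [7]. Rule 2 is the known MMS procedure for chores on a path; see [8]. Section 4 uses a median item, like the "lumpy tie" of [9]. From [1] we keep the reservation of single goods, the two roundings in Proposition 5, the threshold $2/n$, and the charging of single chores to one agent. The lower-bound instances are adapted from [1], and the $\sqrt n$ construction goes back to [10]. All of these are proved below.

### Three immediate facts

These hold for both notions.

- **(F1)** A *proportional* bundle, meaning one of value at least $1/n$ or cost at most $1/n$, is fair.
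- **(F2)** For chores, single items are fair, and so are subintervals of fair intervals.
- **(F3)** For goods, an interval containing a nonempty fair interval is fair.

By (F3), for goods it suffices to find disjoint fair bundles. Each gap can then be attached to an adjacent nonempty bundle. If all bundles are empty, we give $E$ to anyone.

## 2. Upper bounds for goods

**Lemma 3.** *If each of at most $k$ agents names $k$ disjoint nonempty intervals, then each can be given one of her intervals so that the chosen intervals are disjoint.*

*Proof.* Give the named interval that ends first to its owner. Every other agent discards her leftmost interval. Her other $k-1$ intervals lie to the right of the one given away, so we can apply induction. ∎

### MMS

For every agent $i$ and interval $S$,

$$v_i(S)\le n\mu_i+v_i(Q)\quad\text{for some } Q\subseteq S\text{ with }|Q|\le n-1. \tag{1}$$

To see this, repeatedly cut from $S$ the shortest prefix worth more than $\mu_i$. By the definition of $\mu_i$, this happens at most $n-1$ times. Let $Q$ consist of the last items of these prefixes. Then $S\setminus Q$ is a union of at most $n$ intervals, each worth at most $\mu_i$.

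A *matching* $M$ gives the agents disjoint sets $M_i$ of at most one item each. Put $p_i(M)=\max\{\mu_i,v_i(M_i)\}$.

**Proposition 4.**

*(a) For every matching $M$, some allocation gives each agent $i$ value at least $p_i(M)$. In particular, this allocation is MMS.*

*(b) For every allocation $O$, some matching $M$ has $p_i(M)\ge v_i(O_i)/(2n-1)$ for all $i$.*

*Proof.* (a) Give $M_i$ to each agent with $v_i(M_i)>\mu_i$, and suppose there are $r$ such agents. Any other agent with $\mu_i>0$ has $n$ disjoint nonempty intervals worth at least $\mu_i$. At least $n-r$ of them avoid the $r$ items given away, so Lemma 3 serves these agents. The remaining agents need nothing.

(b) Let $M_i$ consist of agent $i$'s favourite item in $O_i$, or be empty if $O_i$ is. By (1),
$$v_i(O_i)\le n\mu_i+(n-1)v_i(M_i)\le(2n-1)p_i(M).\qquad ∎$$

Taking $O$ optimal bounds both prices of MMS by $2n-1$. An algorithm need not know $O$. Maximizing $\sum_i p_i(M)$ or $\min_i p_i(M)$ is an ordinary or bottleneck assignment problem.

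### PROP1

Call an agent *content* if the empty bundle is fair for her. Under PROP1, this means that she values some item at $1/n$ or more.

**Proposition 5.** *Some PROP1 allocation has total value at least $1/2$.*

*Proof.* If all agents are content, give $E$ to one of them. Otherwise let $k\ge1$ agents be non-content, and give the others nothing.

Fix a non-content agent $i$. For $0\le j\le k$, let $q_j$ be the first item with $v_i([1,q_j])\ge j/k$. Then $v_i([q_{j-1},q_j])\ge1/k\ge 1/n$, so $q_{j-1}<q_j$. She names the $k$ disjoint nonempty intervals $[q_{j-1},q_j-1]$.

Lemma 3 gives disjoint bundles $[a_i,b_i-1]$ with $v_i([a_i,b_i])\ge1/k$. The shifted bundles $[a_i+1,b_i]$ are also disjoint, and both families are PROP1. An agent's two bundles together cover $[a_i,b_i]$. So the two total values sum to at least 1, and we take the better family. ∎

No allocation has total value above $n$, so the utilitarian price of PROP1 is at most $2n$.

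## 3. Upper bounds for chores

Put $\tau=1/\lceil n/2\rceil$ for MMS and $\tau=2/n$ for PROP1. The next lemma is the only step of the construction that treats the two notions differently.

**Lemma 6.** *Each agent can partition $E$ into at most $n$ fair intervals, called her blocks, each of which is a single item or costs her at most $\tau$.*

*Proof.* **MMS.** If $\mu_i\le\tau$, use a partition attaining $\mu_i$. Otherwise start from single items, and merge two adjacent blocks whenever their union costs at most $\tau$. All blocks are fair. At the end, any two adjacent blocks together cost more than $\tau$. If there were $n+1$ or more blocks, they would contain $\lceil n/2\rceil$ disjoint adjacent pairs, of total cost more than 1.

**PROP1.** Repeatedly cut off the shortest prefix costing more than $1/n$. It is fair. If it costs at most $2/n$, make it a block. Otherwise make its last item one block and the rest, if nonempty, another. The blocks so made cost more than $1/n$ on average, so there are at most $n-1$ of them. Any remainder costs at most $1/n$ and is the last block. ∎

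Let $\beta=\max_e\min_i c_i(e)$. Every allocation has maximum cost at least $\beta$.

**Proposition 7.** *Some fair allocation has total cost at most 3 and maximum cost at most $\theta=\max\{1/2,\tau,\beta\}$.*

*Proof.* Say that agent $i$ *refuses* item $e$ if $c_i(e)>\theta$, and *accepts* it otherwise. The three terms in $\theta$ ensure, respectively, that:

- each agent refuses at most one item;
- an item she refuses is by itself one of her blocks;
- every item is accepted by someone.

While items remain, serve one agent as follows.

> **Rule 1.** If at least two agents remain and some remaining item is accepted by exactly one of them, give her that item.
>
> **Rule 2.** Otherwise compare the leftmost blocks of the remaining agents. Give a longest one to its owner, breaking ties by lowest cost.

The served agent leaves. Her items are deleted from everyone's blocks, and empty blocks are discarded.

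*Invariant.* When $k$ agents remain, the blocks of each partition the remaining items into at most $k$ intervals of $E$. Also, every remaining item is accepted by a remaining agent.

Under Rule 1, all the other agents refuse the item given away. Each of them therefore loses a whole block, and accepts every item that is left.

Under Rule 2, the bundle is an initial segment of the remaining items and contains everyone's leftmost block. So everyone loses a block, and the other blocks remain intervals. If $k\ge2$, every item was accepted by at least two agents, and one of them remains. If $k=1$, no items remain.

Thus the invariant holds and all items are allocated. Each bundle is a subinterval of one of its owner's original blocks, so it is fair by (F2).

A bundle of two or more items costs at most $\tau\le\theta$. These bundles cost at most $n\tau\le2$ in total.

A one-item bundle always goes to a remaining agent for whom it is cheapest. This is clear under Rule 1. Under Rule 2, all leftmost blocks equal that item, so it follows from the tie-break. By the invariant, the item costs its owner at most $\theta$. It also costs her no more than it would cost the last agent served. Hence the one-item bundles cost at most 1 in total. ∎

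Let OPT be the optimal cost for either objective. If $\mathrm{OPT}\le1/n$, an optimal allocation is proportional and hence fair. Otherwise, Proposition 7 gives a utilitarian ratio of at most $3n$. Since $\beta\le\mathrm{OPT}$, it gives an egalitarian ratio of at most $\max\{n/2,n\tau\}$. This equals $n/2$ for MMS with $n\ge3$ and for PROP1 with $n\ge4$. It equals 2 for PROP1 with $n=3$.

## 4. Upper bounds for two agents

**Proposition 8.** *For $n=2$, some egalitarian-optimal allocation is both MMS and PROP1 and, in the case of goods, has total value at least 1.*

*Proof.* If a proportional allocation exists, every egalitarian optimum is proportional, and we are done.

Otherwise write $u_i$ for $v_i$ or $c_i$. No prefix has weight at least $1/2$ for one agent and at most $1/2$ for the other. So both agents' prefix weights jump from below $1/2$ to above $1/2$ at the same item $e$.

Let $L$ and $R$ be the intervals to the left and right of $e$. All four numbers $u_i(L),u_i(R)$ are below $1/2$. By symmetry, assume the largest is $t=u_1(L)$. In any partition into two intervals, the part without $e$ has weight at most $t$ for both agents, and the other part has weight at least $1-t$.

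*Goods.* Both shares and the egalitarian optimum are at most $t$. Give $L$ to agent 1 and the rest to agent 2. Their values are $t$ and at least $1-t$. Agent 2 is proportional, and agent 1 becomes so on adding $e$.

*Chores.* Both shares and the egalitarian optimum are at least $1-t$. Give $L$ to agent 2, who is then proportional. Agent 1 takes the rest at cost $1-t$, and becomes proportional on removing $e$. ∎

So the egalitarian prices are 1. Let $a$ be the egalitarian optimum, and let $W$ be the total value or cost of this allocation. For goods, $W\ge\max\{1,2a\}$, while every allocation has total value at most $1+a\le\frac32W$. For chores, $W\le2a$, while every allocation has total cost at least $a$.

## 5. Lower bounds

An agent is *uniform* on a set of items if she spreads her weight equally over it. Suppose she is uniform on $n\ell$ consecutive items, so that her share is $1/n$. Under either notion, a fair bundle contains at least $\ell-1$ of these items for goods, and at most $\ell+1$ for chores. An MMS bundle of goods contains at least $\ell$. Below, $\ell$ is large and limits are taken as $\ell\to\infty$.

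**Goods, utilitarian.** Let $k=\lfloor\sqrt n\rfloor$, and take $k$ consecutive segments of $n\ell$ items each. Agent $i\le k$ is uniform on segment $i$, so the optimum is at least $k$. The other $n-k$ agents are uniform on $E$, and together obtain value at most 1.

In a fair allocation, each of these $n-k$ agents takes at least $k\ell-1$ items. This leaves at most $k^2\ell+n\le n\ell+n$ items for the first $k$ agents, each worth at most $1/(n\ell)$. The total value is at most $2+1/\ell$, so both prices are at least $k/2$.

**Goods, egalitarian.** Take $n\ell$ small items followed by one large item. Let $h$ agents value each small item at $\delta=(n\ell)^{-2}$ and the large item at $1-n\ell\delta$. The other agents are uniform on the small items.

For MMS, take $h=2$. Give one small item to each uniform agent, the other small items to one of the two remaining agents, and the large item to the other. The minimum value is $(n\ell-n+2)\delta$. In an MMS allocation, the uniform agents leave at most $2\ell$ small items, so someone has value at most $2\ell\delta$. The price is therefore at least $n/2$.

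For PROP1, take $h=3$. These three agents value all the small items together below $1/n$. A nonempty fair bundle for any of them must therefore contain one of the last two items. So one of them gets nothing, although the optimum is positive. The price is infinite.

**Chores, both objectives and both notions.** Take $n\ell$ items, with agent 1 uniform. Every other agent has cost $1/2$ for each of items $1$ and $\ell+2$. Giving the first $\ell+2$ items to agent 1 and the rest to agent 2 has total cost $(\ell+2)/(n\ell)$. In a fair allocation, agent 1 cannot hold both items $1$ and $\ell+2$, so someone else pays at least $1/2$. All four prices are at least $n/2$.

**Chores, egalitarian, PROP1, $n=3$.** For small $\varepsilon>0$, let

$$c_1=(0,\ 0,\ \tfrac13+\varepsilon,\ \tfrac13+\varepsilon,\ \tfrac13-2\varepsilon),\qquad c_2=c_3=(\varepsilon,\ \tfrac13,\ \varepsilon,\ \tfrac23-2\varepsilon,\ 0).$$

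The allocation $(\{4\},\{1,2,3\},\{5\})$ has maximum cost $\frac13+2\varepsilon$. Any allocation with maximum cost below $\frac23-2\varepsilon$ gives agent 1 exactly $\{4\}$. Another agent then holds $\{1,2,3\}$, which is not PROP1 for her. Letting $\varepsilon\to0$ shows that the price is at least 2.

**Two agents, utilitarian.** Take $2\ell$ items, with agent 1 uniform. Agent 2 has weight $1/2$ on each of items $\ell-1$ and $\ell+2$.

For goods, giving agent 1 the first $\ell-2$ items yields total value $3/2-1/\ell$. Fairness forces her to take a prefix or suffix with at least $\ell-1$ items. Such a bundle either contains both items valued by agent 2, or contains one of them and has at most $\ell+1$ items. In both cases the total value is at most $1+1/(2\ell)$. The price is at least $3/2$.

For chores, use the same weights. The total cost of an allocation is 2 minus the total value of the allocation with the bundles exchanged. So the optimum is at most $1/2+1/\ell$. In a fair allocation agent 1 has at most $\ell+1$ items, hence at least $\ell-1$ after the exchange. The total cost is then at least $1-1/(2\ell)$, and the price is at least 2.

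This completes the proof of Theorem 1. ∎

## 6. Supplement: proof of Theorem 2

Consider goods under either notion. We need two consequences of Section 2.

First, every non-content agent has $n$ disjoint nonempty fair intervals, which we call her *blocks*. For MMS this follows from the definition of her share. For PROP1, use the intervals in the proof of Proposition 5 with $k=n$.

Second, some fair allocation has total value at least $1/2$. For PROP1 this is Proposition 5. For MMS, let the agents in turn pick one favourite remaining item each, while items last. Do this for each of the $n$ cyclic orders, obtaining $n$ matchings. In position $t$, an agent gets at least her $t$-th largest item value (zero if $t>m$). By (1) with $S=E$, the average of $\mu_i+v_i(M_i)$ over these matchings is at least $1/n$. So one matching has $\sum_i p_i(M)\ge1/2$, and Proposition 4(a) applies.

### A stable moving knife

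Suppose that each of at most $n$ agents submits a list of $n$ nonempty intervals with nondecreasing right ends. Repetitions are allowed. At step $t$, the remaining agent whose $t$-th interval ends first receives it and leaves. Ties are broken by agent number.

Let $y_t$ be the right end of the interval given at step $t$. Then $y_1\le y_2\le\cdots$. Put $N(x)=|\{t:y_t\le x\}|$. The procedure has three properties.

**(K1)** *The interval given at step $t>1$ is disjoint from all earlier ones if it lies entirely to the right of its owner's $(t-1)$-th interval.* Indeed, that earlier entry ends at or after $y_{t-1}$.

**(K2)** *Agents whose intervals all end after $x$ have no effect on $N(x)$.* They win no step with $y_t\le x$.

**(K3)** *Adding an agent raises $N(x)$ by 0 or 1. Hence removing or replacing one list changes $N(x)$ by at most 1.*

To prove (K3), let $R_t$ be the set of agents remaining before step $t$, and use primes for the run with the added agent. Inductively, $R'_t$ is $R_t$ plus one extra agent. Indeed, either both runs serve the same agent at step $t$, or the primed run serves the extra agent and $R'_{t+1}=R_t$. In both cases $y'_t\le y_t\le y'_{t+1}$, which gives (K3).

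**Lemma 9.** *Let $s=\lceil\sqrt n\rceil$. Suppose that some agents, called special, have disjoint intervals $O_i=[a_i+1,b_i]$. Suppose each $O_i$ contains $3s$ disjoint nonempty intervals that are fair for $i$, called her pieces. Then there is a fair allocation in which all but fewer than $s$ special agents get a bundle containing one of their pieces.*

*Proof.* An agent behaves *normally* if she stays out when she is content, and otherwise submits her blocks from left to right. Non-special agents behave normally.

A special agent $i$ numbers her pieces from left to right. Her $t$-th entry is piece number $t-N(a_i)+s$, with this number clipped to the range $[1,3s]$. The definition is not circular. By (K2), $N(a_i)$ does not depend on her list or on the lists of special agents to her right, so the lists can be fixed from left to right.

Call a special agent *crowded* if $N(b_i)-N(a_i)>s$. These differences sum to at most $n\le s^2$, so fewer than $s$ agents are crowded. Let the crowded agents behave normally, keep all other lists unchanged, and run the knife again. By (K3), the new counting function $N'$ satisfies $|N'-N|\le s-1$.

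If an uncrowded special agent $i$ is now served at step $t$, then $N'(a_i)<t\le N'(b_i)$. Therefore

$$2\le t-N(a_i)+s\le3s-1.$$

So, if $t>1$, her $(t-1)$-th and $t$-th entries are distinct pieces, and (K1) applies. It also applies to every participant who behaves normally. The bundles are thus disjoint and fair. ∎

*Proof of Theorem 2.* Let $O$ be an optimal allocation. Put $w_i=v_i(O_i)$ and $d_i=w_i/(6s)$. Divide the agents into three classes.

1. **Agents with $d_i<1/n$.** Their values $w_i$ sum to at most $6s$.
2. **Other agents who value some item of $O_i$ at $d_i$ or more.** Give each such an item, which is fair by (F1). Serve the remaining non-content agents from their blocks, as in Proposition 4(a).
3. **The rest.** Repeatedly cut from $O_i$ the shortest prefix worth at least $d_i$. Each prefix is fair and worth less than $2d_i$, so we obtain at least $3s$ of them. Lemma 9 gives a fair allocation in which all but fewer than $s$ of these agents get value at least $d_i$.

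Let $W$ be the largest total value of a fair allocation. The values $w_i$ sum to at most $6sW$ over class 2. Since $w_i\le1$, they sum to at most $6sW+s$ over class 3. Using $W\ge1/2$,

$$\sum_i w_i\le7s+12sW\le26sW.$$

The matching lower bound is in Section 5. ∎
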